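\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\sD{{\mathcal D}}
\def\sE{{\mathcal E}}
\def\sK{{\mathcal K}}
\def\sM{{\mathcal M}}
\def\sT{{\mathcal T}}
\def\eps{\varepsilon}
\def\vp{\varphi}

\title{Robust Krylov--Safonov and Evans--Krylov estimates\\ for nonlocal operators on doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a regularity theory for nonlocal operators in non-divergence form on doubling spaces that carry a diffusion with sub-Gaussian heat kernel estimates. These spaces include the Sierpi\'nski gasket, the Sierpi\'nski carpets and their products. We prove a weak Harnack inequality and H\"older estimates for kernels that need not be symmetric, continuous in the base point, absolutely continuous or bounded below pointwise. Under pointwise bounds we prove the full Harnack inequality. We also show that concave Bellman equations for controlled subordination have classical solutions, which satisfy an Evans--Krylov estimate. All constants stay bounded as the order of the operator tends to the walk dimension. The Aleksandrov maximum principle is not available in this setting; it is replaced by a barrier obtained from an entropy estimate by duality.
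\end{abstract}

\tableofcontents

\section{Introduction and Main results}

\subsection{Introduction}

There are two regularity theories for nonlocal elliptic operators with rough kernels. One concerns symmetric Dirichlet forms and descends from De Giorgi, Nash and Moser. The other descends from Krylov and Safonov \cite{KS80} and concerns operators in non-divergence form,
\[
Lu(x)={\rm p.v.}\int_M (u(y)-u(x))\,J(x,dy),
\]
in which nothing relates the measures $J(x,\cdot)$ at different points. The second theory is the one needed for non-reversible jump processes and for fully nonlinear equations. An estimate is called \emph{robust} if its constants stay bounded as the order of $L$ tends to the order of the underlying diffusion. In $\R^d$ both theories exist in robust form. For the first, see \cite{DK20}. For the second, the non-robust estimates of \cite{BL02,Si06} were followed by the robust Harnack inequality and Evans--Krylov theorem of Caffarelli and Silvestre \cite{CS09,CS11}, and by the treatment of degenerate kernels in \cite{SS16}.

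The first theory has been extended to doubling spaces; see \cite{CKW19,GHH18}, and \cite{BLS24} for fractional powers of the Laplacian. Cho \cite{Cho24} made it robust on every doubling space with a sub-Gaussian diffusion. His results cover symmetric kernels that satisfy a tail bound and a density condition modelled on \cite{ChS20}. For the second theory, the closest robust results that we know are those of Kim, Kim and Lee on manifolds of non-negative sectional curvature and on hyperbolic spaces \cite{KKL22,KKL21}. Like \cite{CS09,SS16}, they rest on a measure estimate of Aleksandrov type, which uses the differentiable structure. A fractal has no Hessian and no contact map. It has no reflection $x+h\mapsto x-h$ to give meaning to the principal value, and the domain of its Laplacian need not even be an algebra \cite{BST99}.

In this paper we establish the second theory, in robust form, on all the spaces considered in \cite{Cho24}. We keep the tail bound and the density condition, and replace symmetry by a \emph{balance condition} stated in terms of the heat semigroup. In $\R^d$ this condition is automatic for even kernels, so the Harnack inequality of \cite{CS09} is a special case of Theorem \ref{t:main-1}. To our knowledge, Theorems \ref{t:main-1} and \ref{t:main-2} are the first Krylov--Safonov and Evans--Krylov estimates for nonlocal operators on fractals. They are uniform in the order, which may exceed $2$.

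The main step is a critical density estimate, and its proof uses a single scale. For an operator of order $\beta s$ we work at time $t=1-s$, that is, at distance $(1-s)^{1/\beta}$. At this scale the operator differs from a local one by a bounded error, and jumps still occur at a rate bounded below. We build a local barrier for the set where a supersolution is small. At a touching point, either this set is dense at the chosen scale and the barrier gives a contradiction, or it is not dense and the jumps give one.

Several ingredients have earlier sources. The barrier is dual to an integrability estimate for adjoint solutions, in the spirit of \cite{FS84}. To prove that estimate we smooth the adjoint equation and control the entropy production by the dissipation of a quadratic functional of the averaged coefficients. This idea comes from the work of Hao and Zhang \cite{HZ26} on kinetic equations in Euclidean space; see also \cite{LM26} for a kinetic Aleksandrov estimate. Our version uses two-point inequalities in place of derivatives. The passage from growth lemmas to the Harnack and H\"older estimates follows \cite{KS80,DGL08,Si06,CS09}. The oscillation argument for Theorem \ref{t:main-2} is adapted from \cite{CS11}, and the approximation used there is as in \cite{Se15}.

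\subsection{Main result}

Let $(M,d)$ be a separable metric space whose balls $B(x,r)$ are relatively compact. Let $\mu$ be a Radon measure with full support, and put $V(x,r)=\mu(B(x,r))$. The space may be bounded or unbounded. We assume volume doubling, in the form
\begin{equation}\tag{VD}\label{e:VD}
V(y,R)\le C\Big(\frac{R+d(x,y)}{r}\Big)^{\alpha}V(x,r),\qquad x,y\in M,\ 0<r\le R.
\end{equation}
As in \cite{Cho24}, we also assume that $M$ carries a conservative, strongly local, regular Dirichlet form whose heat kernel satisfies, for some $\beta\ge2$ and $\eta\in(0,1/2)$,
\begin{equation}\tag{HK}\label{e:HK}
\frac{c\,\1_{\{d(x,y)\le\eta t^{1/\beta}\}}}{V(x,t^{1/\beta})}\le q_t(x,y)\le\frac{C}{V(x,t^{1/\beta})}\exp\Big(-c\Big(\frac{d(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big).
\end{equation}
By \cite[Theorem 3.1]{BGK12} we may take $q$ jointly continuous. Let $P_t$ be the heat semigroup and $Z$ the diffusion. We write $\|\cdot\|$ for the supremum norm. Our test functions form the vector space
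\[
\sD=\{P_tf:\ t>0,\ f\text{ bounded and Borel}\}.
\]

The next definition allows anisotropic operators. It is not a further restriction on $M$, since $N=1$ is always possible.

\begin{defn}\label{d:split}
A \emph{splitting} is a family of commuting, jointly measurable semigroups $P^1_t,\dots,P^N_t$ of $\mu$-symmetric probability kernels with the following properties. First, $P_t=P^1_t\cdots P^N_t$. Second, for bounded Borel $f$ and $t>0$ the limits
\[
A_iP_tf=\lim_{h\downarrow0}h^{-1}(P^i_h-I)P_tf
\]
exist uniformly on $M$, and $\|A_iP_tf\|\le C_0t^{-1}\|f\|$. We set $\Delta=\sum_iA_i$, and $A_a=\sum_ia_iA_i$ for $a\in\R^N$. We also set $P^0_t=P_t$ and $A_0=\Delta$.
\end{defn}

\begin{example}\label{ex:split}
(i) The trivial splitting $N=1$, $P^1_t=P_t$ exists on every space as above. Indeed, \eqref{e:VD} and \eqref{e:HK} imply $\int|\partial_t^nq_t(x,y)|\mu(dy)\le C_nt^{-n}$ by \cite[Theorem 4]{Da97}.

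(ii) A product of $N$ such spaces, with the maximum metric, is split by the semigroups of its factors, for the same reason. If the walk dimensions $\beta_i$ differ, take $\beta=\max\beta_i$ and use the metrics $d_i^{\beta_i/\beta}$.

(iii) In $\R^d$, if $\sum_ic_ie_i\otimes e_i=I$ with $c_i>0$, the operators $A_i=c_i\partial_{e_i}^2$ generate a splitting.
\end{example}

Fix a splitting, $s_0\in(0,1)$ and $\Lambda\ge2$. Put $\Theta=[\Lambda^{-1},\Lambda]^N$, and let $s\in[s_0,1)$. A \emph{kernel at $x$} is a Borel measure $J$ on $M$ together with an increasing sequence of finite measures $J_n\uparrow J$, which specifies the principal value. We write
\[
L_Ju(x)=\lim_{n\to\infty}\int_M(u(y)-u(x))\,J_n(dy)
\]
whenever the limit exists in $[-\infty,\infty]$.

\begin{defn}\label{d:class}
A kernel $J$ at $x$ is \emph{admissible} if the following conditions hold for all $r>0$.
\begin{itemize}
\item[(rTJ)] $J(B(x,r)^c)\le\Lambda(1-s)r^{-\beta s}$.
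\item[(rND)] $J(E)\ge\Lambda^{-1}(1-s)r^{-\beta s}$ whenever $d(x,y)<(1+\Lambda^{-1})r$ and $E\subset B(y,r)$ is a Borel set with $\mu(E)\ge(1-\Lambda^{-1})V(y,r)$.
\item[(rB)] With $t=r^\beta$, there is $a\in\Theta$ such that, for every bounded Borel $f$, the value $L_JP_tf(x)$ exists and
\[
\big|\,t^sL_JP_tf(x)-tA_aP_tf(x)\,\big|\le\Lambda(1-s)\|f\|.
\]
\end{itemize}
\end{defn}

\begin{remark}
Condition (rTJ) is the tail bound of \cite{Cho24}. Condition (rND) follows from the density hypothesis of the coercivity theorem in that paper. It allows $J$ to vanish on a large part of every ball. The balance condition (rB) takes the place of symmetry. The vector $a$ may depend arbitrarily on $x$, $J$ and $r$, and plays the role of the matrix of truncated second moments. Condition (rB) implies
\begin{equation}\label{e:order}
|L_JP_tf(x)|\le Ct^{-s}\|f\|.
\end{equation}
For $s$ bounded away from $1$, it is equivalent to \eqref{e:order} up to the value of $\Lambda$. Symmetric kernels need not be balanced, so our class and that of \cite{Cho24} do not contain one another.
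\end{remark}

For each $x\in M$ let $\sK_x$ be any non-empty collection of admissible kernels at $x$. Let $u$ be bounded and Borel on $M$. We call $x$ a \emph{contact point} of $u$ if $u-\vp$ has a local minimum at $x$ for some $\vp\in\sD$. At such a point, monotone convergence and (rTJ) give
\begin{equation}\label{e:contact}
L_Ju(x)=L_J\vp(x)+\int_Mv\,dJ\in(-\infty,\infty],\qquad v=u-\vp-(u-\vp)(x).
\end{equation}

\begin{defn}\label{d:visc}
Let $U$ be open and let $F\ge0$ be a constant. We write $\sM^-u\le F$ in $U$ if $u$ is bounded and Borel on $M$, lower semicontinuous in $U$, and every contact point $x\in U$ has some $J\in\sK_x$ with $L_Ju(x)\le F$. We write $\sM^+u\ge-F$ if $\sM^-(-u)\le F$.
\end{defn}

These are the Pucci inequalities in the viscosity sense. They cover linear equations with no regularity in $x$, as well as Bellman and Isaacs equations. A constant is called \emph{structural} if it depends only on $s_0,\Lambda,N,C_0$ and the constants in \eqref{e:VD} and \eqref{e:HK}. In particular, it does not depend on $s$.

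\begin{theo}\label{t:main-1}
There are structural constants $\delta,\gamma\in(0,1)$ and $\kappa,C>1$ such that the following statements hold for all $x_0\in M$ and $r>0$.

\noindent{\rm(i) (Weak Harnack inequality.)} If $u\ge0$ and $\sM^-u\le F$ in $B(x_0,\kappa r)$, then
\[
\Big(\fint_{B(x_0,r)}u^\delta d\mu\Big)^{1/\delta}\le C\Big(\inf_{B(x_0,r)}u+r^{\beta s}(F+\sT)\Big),
\]
where $\sT=\sup\{\int u_-\,dJ:\ x\in B(x_0,\kappa r/2),\ J\in\sK_x\}$.

\noindent{\rm(ii) (H\"older estimate.)} If $\sM^-u\le F$ and $\sM^+u\ge-F$ in $B(x_0,r)$, then
\[
|u(x)-u(y)|\le C\Big(\frac{d(x,y)}r\Big)^\gamma\big(\|u\|+r^{\beta s}F\big),\qquad x,y\in B(x_0,r/2).
\]

\noindent{\rm(iii) (Harnack inequality.)} Assume also that, for all $x$, every $J\in\sK_x$ satisfies on $M\setminus\{x\}$
\begin{equation}\label{e:pointwise}
\Lambda^{-1}j(x,y)\mu(dy)\le J(dy)\le\Lambda j(x,y)\mu(dy),\qquad j(x,y)=\frac{1-s}{V(x,d(x,y))\,d(x,y)^{\beta s}}.
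\end{equation}
If $u\ge0$ in $M$, and $\sM^-u\le F$ and $\sM^+u\ge-F$ in $B(x_0,3\kappa r)$, then
\[
\sup_{B(x_0,r)}u\le C\Big(\inf_{B(x_0,r)}u+r^{\beta s}F\Big).
\]
\end{theo}

We turn to Bellman equations. Let $\Omega=\{0,\dots,N\}\times(0,\infty)$, and let $\nu$ be the measure equal to $(1-s)\tau^{-1-s}d\tau$ on each copy of $(0,\infty)$. For $\omega=(i,\tau)\in\Omega$ and a bounded Borel function $k$ on $\Omega$, put
\[
P_\omega=P^i_\tau,\qquad D_\omega=P_\omega-I,\qquad L_ku(x)=\int_\Omega D_\omega u(x)\,k(\omega)\,\nu(d\omega).
\]
Let $\lambda\ge1$, and let $\Gamma$ be any non-empty family of Borel functions $k:\Omega\to[\lambda^{-1},\lambda]$. The equation
\begin{equation}\label{e:Bellman}
u-\inf_{k\in\Gamma}L_ku=f\quad\text{in }M
\end{equation}
is the Bellman equation of a controller who chooses the L\'evy measures of the subordinators. A \emph{classical solution} is a bounded, uniformly continuous $u$ such that, at every $x$, the function $\omega\mapsto D_\omega u(x)$ is $\nu$-integrable and \eqref{e:Bellman} holds. Put $\|f\|_*=\|f\|+\sup_{\omega}\tau^{-1}\|D_\omega f\|$. This is finite for $f\in\sD$.

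\begin{theo}\label{t:main-2}
If $\|f\|_*<\infty$, then \eqref{e:Bellman} has a unique classical solution. For all $x,y\in M$ it satisfies
\begin{equation}\label{e:EK}
\int_\Omega|D_\omega u(x)|\,d\nu\le C\|f\|_*,\qquad\int_\Omega|D_\omega u(x)-D_\omega u(y)|\,d\nu\le C\|f\|_*\,d(x,y)^{\gamma'}.
\end{equation}
The constants $C$ and $\gamma'\in(0,1)$ depend only on $s_0,\lambda,N,C_0$ and the constants in \eqref{e:VD} and \eqref{e:HK}.
\end{theo}

Thus every $L_ku$ is H\"older continuous, uniformly in $k$ and $s$. This is the counterpart of the $C^{2s+\gamma}$ estimate of \cite{CS11}. Unlike that estimate, ours is global rather than interior.

Our last result supplies admissible kernels. In each part, admissibility holds with a constant $\Lambda$ that does not depend on $s$ or $x$.

\begin{prop}\label{p:examples}
{\rm(i)} If $k:\Omega\to[0,\lambda]$ is Borel and $k(0,\cdot)\ge\lambda^{-1}$, then $J_k=\int P_\omega(x,\cdot)\,k\,d\nu$, truncated at $\tau>1/n$, is admissible. If $k(i,\cdot)=0$ for $i\ge1$, it also satisfies \eqref{e:pointwise}.

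\noindent{\rm(ii)} For $\rho>0$ let $T_\rho$ be a stopping time for $Z$ started at $x$. Suppose that $\E T_\rho\le\lambda\rho^\beta$, that $d(x,Z_\tau)\le\rho$ for $\tau\le T_\rho$, and that the law $\pi_\rho$ of $Z_{T_\rho}$ is measurable in $\rho$. Then adding $\int_0^\infty\pi_\rho\,(1-s)\rho^{-1-\beta s}d\rho$, truncated at $\rho>1/n$, to an admissible kernel gives an admissible kernel.

\noindent{\rm(iii)} In $\R^d$, all kernels that are even about $x$ and satisfy {\rm(rTJ)} and {\rm(rND)} with a given constant are admissible for one splitting, with the usual principal value.
\end{prop}

In (i) the function $k$ may be chosen independently at each point. In (ii) the measures $\pi_\rho$ may be harmonic measures of arbitrary small neighbourhoods of $x$.

Section \ref{s:heat} collects facts about the semigroups, and Section \ref{s:barrier} constructs the barrier. Theorem \ref{t:main-1} is proved in Section \ref{s:reg} and Theorem \ref{t:main-2} in Section \ref{s:EK}. Section \ref{s:ex} proves Proposition \ref{p:examples} and relies only on Section \ref{s:heat}.

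\smallskip
\emph{Notation:} The letters $c,C$ denote positive structural constants that may change from line to line. The letter $K$ denotes a large constant that is chosen anew in each proof.

\section{Analysis of the heat semigroup}\label{s:heat}

We use two standard consequences of \eqref{e:VD} and \eqref{e:HK}. For some $\theta_0\in(0,1)$,
\begin{align}
P_t(x,B(x,r)^c)&\le C(t/r^\beta)^2,\label{e:tail}\\
|P_tf(x)-P_tf(y)|&\le C\big(d(x,y)/t^{1/\beta}\big)^{\theta_0}\|f\|.\label{e:holderP}
\end{align}
The first follows by summing over annuli. The second is the H\"older continuity of bounded caloric functions \cite[Theorem 3.1 and Section 4]{BGK12}.

Consequently, the uniform closure $X$ of $\sD$ is the space of bounded, uniformly continuous functions. Each $P^i$ is a strongly continuous contraction semigroup on $X$ whose generator extends $A_i$. Since $A_iP_tf=P_{t/2}A_iP_{t/2}f$, the operators $A_i$ preserve $\sD$. They commute with all the semigroups. Telescoping the product $P^1_h\cdots P^N_h$ gives $\partial_tP_tf=\Delta P_tf$. By Taylor's formula, for $0\le i\le N$,
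\begin{equation}\label{e:taylor}
\|(P^i_\tau-I)P_tf\|\le C\frac\tau t\|f\|,\qquad\|(P^i_\tau-I-\tau A_i)P_tf\|\le C\frac{\tau^2}{t^2}\|f\|.
\end{equation}

All hypotheses keep their constants if $d,\mu,P^i_t,J$ are replaced by $d/r$, $\mu/V(x_0,r)$, $P^i_{r^\beta t}$, $r^{\beta s}J$. We may therefore normalize a given ball to have radius and measure $1$.

\begin{lemma}\label{l:bump}
There is a structural $C_1\ge1$ such that, for all $z\in M$ and $r>0$, some $\phi=\phi_{z,r}\in\sD$ satisfies
\[
0\le\phi\le1,\qquad\phi\ge7/8\ \text{ in }B(z,r/4),\qquad\phi\le1/8\ \text{ outside }B(z,3r/4),
\]
as well as $\|A_i\phi\|\le C_1r^{-\beta}$, and $|L_J\phi(x)|\le C_1r^{-\beta s}$ for every $x$ and every admissible $J$ at $x$.
\end{lemma}
\begin{proof}
Take $\phi=P_{\theta r^\beta}\1_{B(z,r/2)}$ with $\theta$ small. Then use \eqref{e:tail}, Definition \ref{d:split} and \eqref{e:order}.
\end{proof}

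\begin{lemma}\label{l:tail-i}
The bound \eqref{e:tail} holds for each $P^i_t$.
\end{lemma}
\begin{proof}
We may assume that $t/r^\beta$ is small. Let $Q=\prod_{j\ne i}P^j_t$, the product being over $1\le j\le N$, and let $\phi=\phi_{y,r/2}$. Then $Q\phi(y)\ge7/8-Ct/r^\beta\ge3/4$, so $Q(y,B(y,r/2))\ge1/2$ for every $y$. Since $P_t=P^i_tQ$, we obtain $P^i_t(x,B(x,r)^c)\le2P_t(x,B(x,r/2)^c)$.
\end{proof}

The next lemma makes a chain condition on $M$ unnecessary.

\begin{lemma}\label{l:positive}
For each $t_0>0$ there is $c(t_0)>0$, otherwise structural, such that
\[
\int_{t_0/2}^{t_0}P_t\1_{B(z,1/4)}(x)\,dt\ge c(t_0)\qquad\text{whenever }d(x,z)<2.
\]
\end{lemma}
\begin{proof}
Let $h(t)$ be the integrand. Since $\partial_t^nP_t=(\Delta P_{t/n})^n$, we have $|h^{(n)}(t)|\le(NC_0n/t)^n$. By \eqref{e:HK} and \eqref{e:VD}, $h((3/\eta)^\beta)\ge c$. The smooth functions $h:(0,\infty)\to[0,1]$ with these two properties form a compact set for locally uniform convergence. Each of them is real analytic and not identically zero. Hence $\int_{t_0/2}^{t_0}h\,dt$ has a positive minimum on this set.
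\end{proof}

\section{An entropy estimate and the barrier}\label{s:barrier}

In this section $V(x_0,1)=1$, and $\overline B$ is the compact set $\{x:d(x,x_0)\le1\}$. For a finite measure $m$ we write $m_\tau(x)=\int q_\tau(x,y)m(dy)$.

\begin{prop}\label{p:entropy}
Let $0<t\le1$. Let $m,b_1,\dots,b_N$ be measures on $\overline B$ with $m(\overline B)\le1$ and $\Lambda^{-1}m\le b_i\le\Lambda m$. Suppose that
\begin{equation}\label{e:adjoint}
\Big|\sum_{i=1}^N\int A_iP_tf\,db_i\Big|\le\|f\|\qquad\text{for all bounded Borel }f.
\end{equation}
Then $\int m_t\log(1+m_t)\,d\mu\le C$, where $C$ does not depend on $t$.
\end{prop}
\begin{proof}
Let $\tau\in[t,1]$. By \eqref{e:HK} and \eqref{e:VD}, we have $\int m_\tau d\mu\le1$ and $\|m_\tau\|\le C\tau^{-\alpha/\beta}$. The functions $m_\tau$ and $b_{i,\tau}=(b_i)_\tau$ belong to $\sD\cap L^1$ and solve the heat equation. Put
\[
n=1+m_\tau,\qquad\xi_i=\frac{b_{i,\tau}-m_\tau}{n}.
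\]
Then $(1+\xi_i)n=1+b_{i,\tau}$, $1+\xi_i\ge\Lambda^{-1}$ and $|\xi_i|\le\Lambda m_\tau/n$. Define
\[
H(\tau)=\int(n\log n-m_\tau)\,d\mu,\qquad Q_i(\tau)=\int\xi_i^2n\,d\mu.
\]
We have $0\le Q_i\le\Lambda^2$. Also, $H(\tau)$ differs from $\int m_\tau\log(1+m_\tau)d\mu$ by at most $1$, so $H(1)\le C$.

For $g\in L^1\cap L^\infty$ and $v\in\sD\cap L^1$, the symmetry of $P^j_h$ gives
\begin{equation}\label{e:form}
\sE_j(g,v):=-\int gA_jv\,d\mu=\lim_{h\downarrow0}\frac1{2h}\iint(g(x)-g(y))(v(x)-v(y))P^j_h(x,dy)\mu(dx).
\end{equation}
The $\tau$-derivatives of the integrands of $H$ and $Q_i$ are bounded by $C(t)m_\tau$. By Fubini's theorem, $H$ and $Q_i$ are therefore absolutely continuous on $[t,1]$, and
\[
-H'=\sum_j\sE_j(\log n,m_\tau),\qquad-Q_i'=\sum_jG_{ij},\qquad G_{ij}:=2\sE_j(\xi_i,\xi_in)-\sE_j(\xi_i^2,m_\tau).
\]

We compare these quantities through two elementary facts. Write $n,\xi$ and $\tilde n,\tilde\xi$ for the values of $n,\xi_i$ at two points. The first fact is the identity
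\begin{equation}\label{e:two-1}
2(\xi-\tilde\xi)(\xi n-\tilde\xi\tilde n)-(\xi^2-\tilde\xi^2)(n-\tilde n)=(\xi-\tilde\xi)^2(n+\tilde n).
\end{equation}
With \eqref{e:form}, it shows that $G_{ij}\ge0$. Hence $G_{ii}\le-Q_i'$.

The second fact is that, with $\ell=\log n-\log\tilde n$,
\begin{equation}\label{e:two-2}
\big((1+\xi)n-(1+\tilde\xi)\tilde n\big)\ell\ge\frac1{2\Lambda}(n-\tilde n)\ell-\frac\Lambda2(\xi-\tilde\xi)^2(n+\tilde n).
\end{equation}
By symmetry we may assume $n\ge\tilde n$. The left-hand side equals $(1+\xi)(n-\tilde n)\ell+(\xi-\tilde\xi)\tilde n\ell$. Moreover,
\[
|\xi-\tilde\xi|\,\tilde n\ell\le\frac1{2\Lambda}\tilde n\ell^2+\frac\Lambda2(\xi-\tilde\xi)^2\tilde n\qquad\text{and}\qquad\tilde n\ell\le n-\tilde n.
\]
This proves \eqref{e:two-2}. From \eqref{e:form}, \eqref{e:two-1} and \eqref{e:two-2} we get
\[
\sE_i(\log n,m_\tau)\le2\Lambda\,\sE_i(\log n,b_{i,\tau})+\Lambda^2G_{ii}.
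\]

The semigroups are symmetric and commute. Applying \eqref{e:adjoint} to $f=P_{\tau-t}\log n$ therefore gives
\[
\sum_i\sE_i(\log n,b_{i,\tau})=-\sum_i\int A_iP_\tau\log n\,db_i\le\log(1+C\tau^{-\alpha/\beta}).
\]
Thus
\[
-H'\le2\Lambda\log(1+C\tau^{-\alpha/\beta})-\Lambda^2\sum_iQ_i'.
\]
The logarithm is integrable on $(0,1)$. Integrating over $[t,1]$, we conclude that $H(t)\le H(1)+C+N\Lambda^4$.
\end{proof}

\begin{prop}\label{p:barrier}
For each $\eps>0$ there is $\eps'>0$, otherwise structural, with the following property. If $0<t\le1$ and $E$ is a Borel set with $\mu(E)\le\eps'$, then there is a Borel function $f$ such that
\[
\|f\|\le\eps\qquad\text{and}\qquad A_aP_tf+P_t\1_E\le\eps\ \text{ on }\overline B\ \text{ for all }a\in\Theta.
\]
\end{prop}
\begin{proof}
Let $\Pi$ be the set of measures of mass at most $1$ on $\overline B\times\Theta$. It is convex and weakly compact. For bounded Borel $f$ and $\pi\in\Pi$, put
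\[
\Phi(f,\pi)=\|f\|+\int\big(A_aP_tf(x)+P_t\1_E(x)\big)\,\pi(dx,da).
\]
This function is convex in $f$, and affine and continuous in $\pi$. The minimax theorem \cite{Fa53} therefore gives $\inf_f\max_\pi\Phi=\max_\pi\inf_f\Phi$.

Fix $\pi$. Let $m$ and $b_i$ be the first marginals of $\pi$ and $a_i\pi$. If \eqref{e:adjoint} fails, then $\inf_f\Phi(f,\pi)=-\infty$ by homogeneity. If it holds, then Proposition \ref{p:entropy} gives, for every $K>0$,
\[
\inf_f\Phi(f,\pi)\le\Phi(0,\pi)=\int_Em_t\,d\mu\le K\mu(E)+\frac C{\log(1+K)}.
\]
Choose $K$ large and then $\eps'$ small, so that this is at most $\eps/2$. Then some $f$ satisfies $\Phi(f,\pi)\le\eps$ for all $\pi\in\Pi$. It remains to take for $\pi$ the zero measure and the Dirac masses.
\end{proof}

\section{Regularity estimates}\label{s:reg}

\subsection{Growth lemmas}

\begin{lemma}\label{l:density}
There are structural $T>2$ and $\eps_0>0$ with the following property. If $u\ge0$ in $M$, $\sM^-u\le r^{-\beta s}$ in $B(x_0,2r)$ and $u(x_0)\le1$, then
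\[
\mu\big(\{u\le T\}\cap B(x_0,2r)\big)\ge\eps_0V(x_0,r).
\]
\end{lemma}
\begin{proof}
Normalize $r=V(x_0,1)=1$. Put $t=1-s$ and $\rho=\eta t^{1/\beta}$. This choice gives
\begin{equation}\label{e:scale}
(1-s)t^{-s}=t^{1-s}=t^t\in[1/2,1].
\end{equation}
Let $K$ and $T$ be large. Let $\eps_0$ be the number $\eps'$ given by Proposition \ref{p:barrier} for $\eps=1/(4K)$. Suppose that $E=\{u\le T\}\cap B(x_0,2)$ has measure less than $\eps_0$. Take $f$ from that proposition and put
\[
\vp=4\phi_{x_0,1}-KP_tf.
\]
Then $u-\vp\le-9/4$ at $x_0$, while $u-\vp\ge-3/4$ outside $B(x_0,3/4)$. So $u-\vp$ attains its global minimum at some $x\in B(x_0,3/4)$. The function $v$ in \eqref{e:contact} satisfies $v\ge0$ and $v\ge u-2$.

Choose $J\in\sK_x$ with $L_Ju(x)\le1$. By (rB), \eqref{e:scale} and the choice of $f$,
\[
L_JP_tf(x)\le t^{1-s}\big(A_aP_tf(x)+\Lambda\eps\big)\le-\tfrac12P_t\1_E(x)+(1+\Lambda)\eps.
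\]
Since $u>T$ on $B(x,\rho)\setminus E$, formula \eqref{e:contact} yields
\begin{equation}\label{e:dichotomy}
\frac K2P_t\1_E(x)+(T-2)\,J\big(B(x,\rho)\setminus E\big)\le1+4C_1+\frac{1+\Lambda}4.
\end{equation}
If $\mu(E\cap B(x,\rho))\ge\Lambda^{-1}V(x,\rho)$, then $P_t\1_E(x)\ge c$ by \eqref{e:HK} and \eqref{e:VD}. Otherwise, (rND) and \eqref{e:scale} give
\[
J(B(x,\rho)\setminus E)\ge\Lambda^{-1}(1-s)\rho^{-\beta s}\ge1/(2\Lambda).
\]
In both cases \eqref{e:dichotomy} is false once $K$ and $T$ are large structural constants.
\end{proof}

\begin{lemma}\label{l:expand}
Let $\zeta=1/(2\Lambda)$. There are structural $\kappa_1\ge4$ and $c_1\in(0,1)$ with the following property. If $u\ge0$ in $M$, $u\ge1$ in $B(z,r)$ and $\sM^-u\le c_1r^{-\beta s}$ in $B(z,\kappa_1r)$, then $u\ge c_1$ in $B(z,(1+\zeta)r)$.
\end{lemma}
\begin{proof}
Normalize $r=1$. We first construct a barrier that does not depend on $s$. Let $\phi=\phi_{z,1}$, $K\ge1$ and $\vartheta=4N\Lambda^2C_1K$. The number $t_0=K/(8\vartheta)$ does not depend on $K$. For $0<\tau\le t_0/2$, put
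\[
g=e^{K(\phi-1)},\qquad\sigma=e^{-7K/8},\qquad\psi=P_\tau\int_0^\infty\vartheta e^{-\vartheta t}P_tg\,dt.
\]
Since $P^i_h\phi\ge\phi-C_1h$, Jensen's inequality gives $P^i_hg\ge e^{-C_1Kh}g$. By commutation, $\psi$ satisfies the same inequality. Differentiating it at $h=0$, and integrating by parts in $t$, we obtain respectively
\begin{equation}\label{e:psi}
A_i\psi\ge-C_1K\psi,\qquad\Delta\psi=\vartheta(\psi-P_\tau g).
\end{equation}

We have $e^{-K/8}\1_{B(z,1/4)}\le g\le\sigma+\1_{B(z,3/4)}$. By Lemma \ref{l:positive}, $\psi\ge c(t_0)e^{-K/4}$ in $B(z,2)$. Fix $K$ so that this bound is at least $8\sigma$. Using \eqref{e:tail}, fix $\tau$ so that $P_\tau g\le2\sigma$ outside $B(z,1)$. Then fix $\kappa_1\ge4$ so that $\psi\le2\sigma$ outside $B(z,\kappa_1/2)$.

Let $x\notin B(z,1)$ satisfy $\psi(x)\ge4\sigma$. Then $\Delta\psi(x)\ge\vartheta\psi(x)/2$. For $a\in\Theta$, \eqref{e:psi} gives at $x$
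\begin{equation}\label{e:psi-2}
A_a\psi=\sum_ia_i(A_i\psi+C_1K\psi)-C_1K\psi\sum_ia_i\ge\Lambda^{-1}\Delta\psi-N\Lambda C_1K\psi\ge4\sigma.
\end{equation}
Define $s_1$ by $1-s_1=\tau\sigma/\Lambda$.

\emph{Case 1: $s\ge s_1$.} Suppose that $u-\psi+4\sigma$ is negative somewhere. Then it attains its global minimum at some $x\in B(z,\kappa_1/2)$. We have $\psi(x)>4\sigma$, and $x\notin B(z,1)$ because $\psi\le1$. By \eqref{e:contact}, (rB) at time $\tau$ and \eqref{e:psi-2}, every $J\in\sK_x$ satisfies
\[
L_Ju(x)\ge L_J\psi(x)\ge\tau^{-s}\big(4\tau\sigma-\Lambda(1-s)\big)\ge3\tau\sigma.
\]
This is impossible if $c_1\le\tau\sigma$. Hence $u\ge\psi-4\sigma\ge4\sigma\ge c_1$ in $B(z,2)$.

\emph{Case 2: $s<s_1$.} Suppose that $u(y)<c_1\le1/8$ at some $y\in B(z,1+\zeta)$. Then $u-4c_1\phi_{y,\zeta}$ attains a negative global minimum at some $x\in B(y,\zeta)$, and $d(x,z)<1+\Lambda^{-1}$. The function $v$ in \eqref{e:contact} is non-negative, and is at least $1/2$ on $B(z,1)$. Applying (rND) with $E=B(z,1)$, we get
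\[
c_1\ge-4c_1C_1\zeta^{-\beta}+\frac{1-s_1}{2\Lambda}.
\]
This is false if $c_1$ is small.
\end{proof}

\begin{cor}\label{c:growth}
There are structural $\eps_1,c_2,p>0$ with the following property. Let $0<r\le R$ and $\ell>0$. Suppose that $u\ge0$ in $M$, $\sM^-u\le F$ in $B(z,\kappa_1R)$, and
\begin{equation}\label{e:dense}
\mu\big(\{u>\ell\}\cap B(z,r)\big)>(1-\eps_1)V(z,r).
\end{equation}
Then $\inf_{B(z,R)}u+R^{\beta s}F\ge c_2(r/R)^p\ell$.
\end{cor}
\begin{proof}
Put $W(\rho)=\inf_{B(z,\rho)}u+R^{\beta s}F$. By \eqref{e:VD}, we can choose $\eps_1$ so that $\eps_1V(z,r)\le\eps_0V(x,r/4)$ for all $x\in B(z,r/2)$. Apply Lemma \ref{l:density} to $Tu/\ell$ at such a point $x$, with radius $r/4$. It shows that $u(x)>\ell/T$ or $R^{\beta s}F>\ell/T$. Hence $W(r/2)\ge\ell/T$.

For $\rho\le R$, Lemma \ref{l:expand} and homogeneity give $W((1+\zeta)\rho)\ge c_1\inf_{B(z,\rho)}u$. Also $W\ge R^{\beta s}F$. Therefore $W((1+\zeta)\rho)\ge(c_1/2)W(\rho)$. Iterate this inequality until the radius reaches $R$, and use that $W$ is non-increasing.
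\end{proof}

\subsection{Weak Harnack inequality}

\begin{proof}[Proof of Theorem \ref{t:main-1}(i)]
Let $\kappa=8\kappa_1+4$ and normalize $r=V(x_0,1)=1$. The functions $u$ and $u_+$ have the same contact points in $B(x_0,\kappa)$, and there $L_Ju_+=L_Ju+\int u_-dJ$. So $\sM^-u_+\le F+\sT$ in $B(x_0,\kappa/2)$. By homogeneity, it is enough to bound $\int_{B(x_0,1)}u^\delta d\mu$ under the assumptions
\[
u\ge0\ \text{ in }M,\qquad\sM^-u\le F\ \text{ in }B(x_0,4\kappa_1+2),\qquad\inf_{B(x_0,1)}u+4^\beta F\le1.
\]

Call a ball $B(z,\rho)$ with $z\in B(x_0,2)$ and $\rho\le1$ \emph{$\ell$-dense} if it satisfies \eqref{e:dense}. For such a ball, Corollary \ref{c:growth} with $R=4$ and with $R=2\rho$ gives
\[
\rho\le4(c_2\ell)^{-1/p},\qquad u\ge c_22^{-p}\ell-1\ \text{ in }B(z,2\rho).
\]
Choose $K$ so large that $c_22^{-p}>2/K$ and that the numbers $\rho_k=4(c_2K^k)^{-1/p}$ satisfy $\sum_{k\ge1}2\rho_k\le1$. For $k\ge0$ define the decreasing open sets
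\[
E_k=\{u>K^k\}\cap B(x_0,r_k),\qquad r_k=1+\sum_{j>k}2\rho_j.
\]

Let $k\ge1$ and $z\in E_k$. Small balls about $z$ are $K^k$-dense. Let $\rho$ be the largest number $2^{-j}$, $j\ge0$, for which $B(z,\rho)$ is $K^k$-dense. Then $\rho\le\rho_k\le1/2$. The ball $B_z=B(z,2\rho)$ is thus contained in $E_{k-1}$ and is not $K^k$-dense. Hence $\mu(B_z\setminus E_k)\ge\eps_1\mu(B_z)$.

By the Vitali covering lemma and \eqref{e:VD}, it follows that $\mu(E_{k-1}\setminus E_k)\ge c\,\mu(E_k)$. So $\mu(E_k)\le(1+c)^{-k}V(x_0,2)$. This bounds $\int_{B(x_0,1)}u^\delta d\mu$ for any fixed $\delta\in(0,1)$ with $K^\delta<1+c$.
\end{proof}

\subsection{H\"older regularity}

Let $0<\gamma\le\beta s_0/2$. We say that $w$ is \emph{$\gamma$-controlled on $B(z,\rho)$} if $w\le\kappa^{j\gamma}$ in $B(z,\kappa^j\rho)$ for all integers $j\ge0$. In that case, for $x\in B(z,\rho/2)$ and $J\in\sK_x$, condition (rTJ) gives
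\[
\int(w-1)_+dJ\le e(\gamma)\rho^{-\beta s},\qquad e(\gamma):=2^\beta\Lambda\sum_{j\ge1}(\kappa^{j\gamma}-1)\kappa^{-(j-1)\beta s_0}.
\]
Note that $e(\gamma)\to0$ as $\gamma\to0$. If moreover $\sM^+w\ge-\eps\rho^{-\beta s}$ in $B(z,\rho)$, then Theorem \ref{t:main-1}(i) applied to $1-w$ yields
\begin{equation}\label{e:controlled}
\Big(\fint_{B'}(1-w)^\delta d\mu\Big)^{1/\delta}\le C\Big(1-\sup_{B'}w+\eps+e(\gamma)\Big),\qquad B'=B(z,\rho/\kappa).
\end{equation}

\begin{lemma}\label{l:step}
There are structural $\gamma_1\in(0,1)$, with $\gamma_1\le\beta s_0/2$, and $\eps_2>0$ such that the following statements hold. Let $w$ be $\gamma_1$-controlled on $B(z,\rho)$, and let $\sM^+w\ge-\eps_2\rho^{-\beta s}$ in $B(z,\rho)$.

\noindent{\rm(i)} If $w\le1/2$ on at least half of $B'$, then $w\le\kappa^{-\gamma_1}$ in $B'$.

\noindent{\rm(ii)} For each $c_0>0$ there is $\eps_3>0$, depending only on $c_0$ and structural constants, such that $\mu(\{w>0\}\cap B')\le\eps_3\mu(B')$ implies $w(z)<c_0$.
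\end{lemma}
\begin{proof}
(i) The left-hand side of \eqref{e:controlled} is at least $2^{-1-1/\delta}$. If $\eps_2$ and $\gamma_1$ are small, this gives $1-\sup_{B'}w\ge c\ge1-\kappa^{-\gamma_1}$.

(ii) Choose $m$ with $\kappa^{-m\gamma_1}<c_0$. By \eqref{e:VD}, if $\eps_3$ is small then $w\le0$ on at least half of each ball $B(z,\kappa^{-j}\rho)$, $1\le j\le m$. Apply (i) successively to $\kappa^{j\gamma_1}w$ on $B(z,\kappa^{-j}\rho)$ for $j=0,\dots,m-1$. This is allowed because $\gamma_1\le\beta s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main-1}(ii)]
Fix $z\in B(x_0,r/2)$. By scaling and homogeneity we may assume that $r=2$, $\|u\|\le1/2$ and $F\le\eps_2$. We construct decreasing closed intervals $I_k$, $k\in\mathbb Z$, of length $\kappa^{-k\gamma_1}$, with $u(B(z,\kappa^{-k}))\subset I_k$.

For $k\le0$, take intervals centred at $0$. Given the intervals up to some $k\ge0$, put $\rho=\kappa^{-k}$ and $w=\rho^{-\gamma_1}(u-\min I_k)$. Both $w$ and $1-w$ satisfy the standing hypotheses of Lemma \ref{l:step}. One of them is at most $1/2$ on at least half of $B'$. Lemma \ref{l:step}(i) then provides $I_{k+1}\subset I_k$. The estimate follows with $\gamma=\gamma_1$.
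\end{proof}

\subsection{Harnack inequality}

\begin{proof}[Proof of Theorem \ref{t:main-1}(iii)]
Normalize $r=V(x_0,1)=1$ and $\inf_{B(x_0,1)}u+F\le1$. By part (i),
\begin{equation}\label{e:Ldelta}
\int_{B(x_0,3)}u^\delta d\mu\le C.
\end{equation}

We first bound the tail of $u$. Choose $y_0\in B(x_0,1)$ with $u(y_0)\le2$. The function $u-8\phi_{y_0,1}$ attains a negative global minimum at some $x_1\in B(x_0,2)$. By \eqref{e:contact}, $\int(u-8)_+dJ\le1+8C_1$ for some $J\in\sK_{x_1}$. Put
\[
\varpi(y)=\frac{1-s}{V(x_0,1+d(x_0,y))\,(1+d(x_0,y))^{\beta s}}.
\]
By \eqref{e:VD}, we have $j(x_1,\cdot)\ge c\varpi$ and $\int\varpi\,d\mu\le C$. The lower bound in \eqref{e:pointwise} therefore gives
\begin{equation}\label{e:tail-u}
\int u\varpi\,d\mu\le C.
\end{equation}

Let $\chi=\alpha/\delta$. The function $u$ is continuous in $B(x_0,3\kappa)$. Let $y$ maximize $(2-d(x_0,\cdot))^\chi u$ over $\{d(x_0,\cdot)\le2\}$, and put $D=2-d(x_0,y)$. We may assume that the maximum is positive. For $\eps\in(0,1/2)$, put $\rho=\eps D$ and
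\[
w=(1-\eps)^{-\chi}u(y)-u.
\]
Then $w\ge0$ and $\sM^-w\le1$ in $B(y,\rho)$, and $w_-\le u$. For $x\in B(y,\rho/2)$ and $y'\notin B(y,\rho)$, we have $1+d(x_0,y')\le7d(x,y')/\rho$. Hence $j(x,y')\le C\rho^{-\alpha-\beta s}\varpi(y')$ by \eqref{e:VD}.

Let $B'=B(y,\rho/\kappa)$. Part (i) with \eqref{e:pointwise} and \eqref{e:tail-u} gives the first bound below, and \eqref{e:Ldelta} gives the second:
\[
\Big(\fint_{B'}w^\delta d\mu\Big)^{1/\delta}\le C\big(\eps u(y)+\rho^{-\alpha}\big),\qquad\Big(\fint_{B'}u^\delta d\mu\Big)^{1/\delta}\le C\rho^{-\chi}.
\]
Since $u(y)\le w+u$, we get $u(y)\le C\eps u(y)+C(\eps D)^{-\chi}$. Choosing $\eps$ small, we conclude that $\sup_{B(x_0,1)}u\le D^\chi u(y)\le C$.
\end{proof}

\section{Proof of Theorem \ref{t:main-2}}\label{s:EK}

In this section $\sup_k$ is taken over all Borel functions $k:\Omega\to[\lambda^{-1},\lambda]$, and $\sK_x$ consists of the corresponding kernels $J_k$. They are admissible by Proposition \ref{p:examples}(i). We normalize $\|f\|_*\le1$ and put
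\[
Y=\Big\{u\in X:\int_\Omega\|D_\omega u\|\,d\nu<\infty\Big\}.
\]
Since $\int\min(1,\tau)\,d\nu\le C$, we have $f\in Y$ and $\int\|D_\omega f\|d\nu\le C$.

\begin{lemma}\label{l:max}
Let $v\in X$ be such that $\omega\mapsto D_\omega v(x)$ is $\nu$-integrable for each $x$. If $v\le b+\sup_kL_kv$ in $M$ for a constant $b$, then $v\le b$.
\end{lemma}
\begin{proof}
Given $\eps>0$, choose $z$ with $v(z)>\sup v-\eps/2$. By Lemma \ref{l:bump}, the function $v+\eps\phi_{z,1}$ attains its maximum at some point $x$. There $v(x)\ge\sup v-\eps$, and $L_kv(x)\le-\eps L_k\phi_{z,1}(x)\le C_1\eps$ for every $k$. Let $\eps\to0$.
\end{proof}

The lemma shows that classical solutions are unique and satisfy $\|u\|\le1$.

\begin{prop}\label{p:apriori}
Every solution $u\in Y$ of \eqref{e:Bellman} satisfies \eqref{e:EK}, with constants independent of $\Gamma$ and $s$.
\end{prop}
\begin{proof}
\emph{Step 1: the first estimate.} Put $h=u-f=\inf_{k\in\Gamma}L_ku$. For a Borel set $S\subset\Omega$, put $w_S=\int_SD_\omega u\,d\nu$. Suppose that $\nu(S)<\infty$, so that $w_S\in Y$. Given $x$ and $\eps>0$, choose $k\in\Gamma$ with $L_ku(x)\le h(x)+\eps$. Since $L_ku\ge h$ everywhere and the semigroups commute,
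\[
L_kw_S(x)=\int_SD_\omega(L_ku)(x)\,d\nu\ge\int_SD_\omega h(x)\,d\nu-\eps\nu(S)\ge w_S(x)-C-\eps\nu(S).
\]
Hence
\begin{equation}\label{e:wS}
\sup_kL_kw_S\ge w_S-C,
\end{equation}
and Lemma \ref{l:max} gives $w_S\le C$. As $S$ is arbitrary, $\int(D_\omega u(x))_+d\nu\le C$. For $k\in\Gamma$ we have $L_ku\ge h\ge-2$, which then bounds the negative part too. Thus $\int|D_\omega u(x)|d\nu\le C$.

It follows from \eqref{e:wS} that
\begin{equation}\label{e:wS-2}
\sM^+w_S\ge-C\quad\text{in }M\qquad\text{whenever }\nu(S)<\infty.
\end{equation}
Also, $|L_ku|+|L_kf|\le C$ for $k\equiv1$. By Theorem \ref{t:main-1}(ii), $u$ and $h$ are H\"older continuous with exponent $\gamma_1$ and bounded seminorm.

\emph{Step 2: the second estimate.} Fix $z\in M$. Put $W_S=w_S-w_S(z)$ and
\[
p^\pm(x)=\int_\Omega\big(D_\omega u(x)-D_\omega u(z)\big)_\pm d\nu.
\]
Then $p^+=\sup_{\nu(S)<\infty}W_S$, and $W_S+W_{S^c}=p^+-p^-$ for every $S$. The equation gives
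\[
\lambda^{-1}p^+-\lambda p^-\le h-h(z)\le\lambda p^+-\lambda^{-1}p^-.
\]
Therefore
\begin{equation}\label{e:pm}
p^\pm(x)\le\lambda^2p^\mp(x)+Cd(x,z)^{\gamma_1}.
\end{equation}
It thus suffices to find a small $\gamma'\le\gamma_1$ and a large $K$ such that
\begin{equation}\label{e:induction}
p^+\le K\kappa^{-j\gamma'}\quad\text{in }B(z,\kappa^{-j})\qquad\text{for all }j\in\mathbb Z.
\end{equation}
By Step 1, this holds for $j\le0$ if $K$ is large. Assume that it holds up to some $j\ge0$. Put $\rho=\kappa^{-j}$ and $B'=B(z,\rho/\kappa)$, and divide $p^\pm$ and all $W_S$ by $K\rho^{\gamma'}$. After this normalization, $p^+$ and all $W_S$ are $\gamma'$-controlled on $B(z,\rho)$. By \eqref{e:wS-2} and \eqref{e:pm}, with $\eps=C/K$, we have in $B(z,\rho)$
\[
p^+\le\lambda^2p^-+\eps,\qquad\sM^+W_S\ge-\eps\rho^{-\beta s}\quad\text{if }\nu(S)<\infty.
\]
We must show that $p^+\le\kappa^{-\gamma'}$ in $B'$.

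Suppose not. Then $\sup_{B'}W_S>\kappa^{-\gamma'}$ for some $S$ with $\nu(S)<\infty$. Let $c_0=1/(8\lambda^2)$, let $\eps_3$ be given by Lemma \ref{l:step}(ii), and put $G=\{W_S\ge1-c_0\}\cap B'$. By \eqref{e:controlled} and Chebyshev's inequality,
\[
\frac{\mu(B'\setminus G)}{\mu(B')}\le\Big(\frac{C\,(1-\kappa^{-\gamma'}+\eps+e(\gamma'))}{c_0}\Big)^\delta.
\]
Fix $\gamma'$ and $K$ so that the right-hand side is at most $\eps_3$ and $\eps\le\min(\eps_2,1/4)$. These choices do not depend on $j$.

On $G$ we have $p^+-W_S\le c_0$ and $p^-\ge\lambda^{-2}(1-c_0-\eps)\ge4c_0$. Hence $W_{S^c}\le-3c_0$ on $G$. Because $u\in Y$, there is $S'\subset S^c$ of finite measure with $\|W_{S'}-W_{S^c}\|\le c_0$. The function $w=W_{S'}/2+c_0$ is $\gamma_1$-controlled on $B(z,\rho)$, satisfies $\sM^+w\ge-\eps_2\rho^{-\beta s}$ there, and is non-positive on $G$. But $w(z)=c_0$, which contradicts Lemma \ref{l:step}(ii). This proves \eqref{e:induction}.
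\end{proof}

For $\eps>0$ and $k\in\Gamma$, let $k^\eps=k$ on $\{\tau>\eps\}$ and $k^\eps=\lambda^{-1}$ on $\{\tau\le\eps\}$.

\begin{lemma}\label{l:approx}
The equation $u-\inf_{k\in\Gamma}L_{k^\eps}u=f$ has a solution $u^\eps\in Y$.
\end{lemma}
\begin{proof}
In this proof only, constants may depend on $s$ and $\eps$. Let $L_*$ be the operator $L_k$ with $k\equiv\lambda^{-1}$, and let $b=\lambda\,\nu(\{\tau>\eps\})$. The operators $T_k=b+L_{k^\eps}-L_*$ are positive, have norm $b$ and commute with $P_t$. By \eqref{e:holderP},
\begin{equation}\label{e:Tk}
|T_ku(x)-T_ku(y)|\le2b\|P_tu-u\|+Cb\big(d(x,y)/t^{1/\beta}\big)^{\theta_0}\|u\|.
\end{equation}
So $u\mapsto\inf_{k\in\Gamma}T_ku$ is a $b$-Lipschitz map from $X$ to itself.

Let $\xi$ be the stable subordinator with L\'evy measure $\lambda^{-1}(1-s)\tau^{-1-s}d\tau$, and put
\[
R=\int_0^\infty e^{-(1+b)\sigma}\prod_{i=0}^N\E\big[P^i_{\xi_\sigma}\big]\,d\sigma.
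\]
Then $\|R\|\le1/(1+b)$. By Phillips' theorem \cite[Theorem 13.6]{SSV12}, $(1+b-L_*)Rg=g$ for $g\in\sD$. The contraction principle gives $u\in X$ such that
\[
u=Rg,\qquad g=f+\inf_{k\in\Gamma}T_ku.
\]

We claim that, for $0\le\theta<1-s$,
\begin{equation}\label{e:schauder}
\|P_tg-g\|\le Ct^\theta\ \ (t\le1)\quad\Longrightarrow\quad\|D_\omega Rg\|\le C\tau^{s+\theta}\ \ (\tau\le1).
\end{equation}
The potential measure of $\xi$ is $ca^{s-1}da$. Hence \eqref{e:taylor} gives
\[
\|RP_{t/2}(I-P_t)\|\le C\int_0^\infty\min(1,t/a)\,a^{s-1}da=Ct^s.
\]
Telescoping the operators $2P_t-P_{2t}$, we have
\[
g=(2P_1-P_2)g+\sum_{t\in\{2^{-j}:\,j\ge1\}}P_t(I-P_t)^2(2+P_t)g.
\]
Apply $D_\omega R$. The first term is at most $C\tau$ in norm. The term with index $t$ is at most
\[
3\,\|D_\omega P_{t/2}\|\,\|RP_{t/2}(I-P_t)\|\,\|(I-P_t)g\|\le C\min(1,\tau/t)\,t^{s+\theta}.
\]
Summing over $t$ proves \eqref{e:schauder}.

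With $\theta=0$, \eqref{e:schauder} gives $\|P_tu-u\|\le Ct^s$. By \eqref{e:Tk}, $\inf_{k\in\Gamma}T_ku$ is then H\"older continuous. By \eqref{e:tail}, the hypothesis of \eqref{e:schauder} now holds for some $\theta>0$. Thus $u\in Y$. Finally, let $t\to0$ in $(1+b-L_*)P_tu=P_tg$. We obtain $(1+b-L_*)u=g$, which is the required equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main-2}]
By Proposition \ref{p:apriori} and its proof, the functions $u^\eps$ satisfy \eqref{e:EK} and are bounded in a H\"older norm, uniformly in $\eps$. A subsequence converges locally uniformly to some $u\in X$. Along it, $D_\omega u^\eps(x)\to D_\omega u(x)$ for all $\omega$ and $x$. By Fatou's lemma, $u$ satisfies \eqref{e:EK}.

To pass to the limit in the equation, compare $D_\omega u^\eps$ with $P_tD_\omega u^\eps$. By \eqref{e:EK}, \eqref{e:tail} and \eqref{e:taylor}, for all $a,t>0$,
\[
\int_{\{\tau<a\}}|D_\omega u^\eps(x)|\,d\nu\le Ct^{\gamma'/\beta}+Ca^{1-s}/t.
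\]
So the left-hand side tends to $0$ as $a\to0$, uniformly in $\eps$. Since $\nu(\{\tau\ge a\})<\infty$, it follows that $D_\omega u^\eps(x)\to D_\omega u(x)$ in $L^1(\nu)$. Consequently $L_{k^\eps}u^\eps(x)\to L_ku(x)$ uniformly in $k\in\Gamma$, and $u$ solves \eqref{e:Bellman}. Uniqueness follows from Lemma \ref{l:max}.
\end{proof}

\section{Proof of Proposition \ref{p:examples}}\label{s:ex}

Throughout, $t=r^\beta$, $u=P_tf$ and $\|f\|\le1$.

\smallskip\noindent(i) By \eqref{e:tail} and Lemma \ref{l:tail-i},
\[
J_k(B(x,r)^c)\le C(1-s)\int_0^\infty\min(1,\tau/t)^2\,\tau^{-1-s}d\tau\le C(1-s)t^{-s}.
\]
This is (rTJ). A set $E$ as in (rND) lies in $B(x,3r)$ and has measure at least $cV(x,r)$. By \eqref{e:HK}, $P_\tau(x,E)\ge c$ whenever $(3r/\eta)^\beta\le\tau\le2(3r/\eta)^\beta$. This gives (rND).

For (rB), use \eqref{e:taylor} when $\tau\le t$, and $|D_\omega u|\le2$ when $\tau>t$. We obtain
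\[
\Big|L_ku(x)-t^{1-s}\sum_{i=0}^N\bar k_iA_iu(x)\Big|\le C(1-s)t^{-s},\qquad\bar k_i=\frac{1-s}{t^{1-s}}\int_0^tk(i,\tau)\,\tau^{-s}d\tau.
\]
Since $A_0=\sum_{i\ge1}A_i$, condition (rB) holds with $a_i=\bar k_0+\bar k_i\in[\lambda^{-1},2\lambda]$. The last assertion is the estimate $(1-s)\int_0^\infty q_\tau(x,y)\tau^{-1-s}d\tau\asymp j(x,y)$, which is proved with constants independent of $s$ in \cite[Section 2.2]{Cho24}.

\smallskip\noindent(ii) Let $J'$ be the added measure. It satisfies (rTJ), because $\pi_\rho$ is carried by the closed ball of radius $\rho$. Adding it preserves (rND). For $\rho\le r$, Dynkin's formula and \eqref{e:holderP}, applied to $\Delta u=P_{t/2}\Delta P_{t/2}f$, give
\[
\Big|\int u\,d\pi_\rho-u(x)-\E[T_\rho]\,\Delta u(x)\Big|\le C(\rho/r)^{\beta+\theta_0}.
\]
For $\rho>r$, use $|u|\le1$. Integrating in $\rho$, we find
\[
|t^sL_{J'}u(x)-a't\Delta u(x)|\le C(1-s),\qquad a'=\frac{1-s}{t^{1-s}}\int_0^r\E[T_\rho]\,\rho^{-1-\beta s}d\rho\in[0,\lambda].
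\]
So (rB) holds for the sum, with $a'$ added to each $a_i$.

\smallskip\noindent(iii) Here $\beta=2$, and we may take $x=0$. Let $S=\int_{|h|<r}h\otimes h\,J(dh)$. By (rTJ),
\[
{\rm tr}\,S\le Cr^{2-2s},\qquad\int_{|h|<r}|h|^4J(dh)\le C(1-s)r^{4-2s}.
\]
Since $J$ is even and $\|\nabla^4u\|\le Cr^{-4}$, Taylor's formula and (rTJ) give
\[
|L_Ju(0)-\tfrac12{\rm tr}(S\nabla^2u(0))|\le C(1-s)r^{-2s}.
\]
Let $e$ be a unit vector. For a small constant $c$, condition (rND) applies to the sets $E_\rho=\{|h|<\rho,\ |h\cdot e|\ge c\rho\}$. Hence
\[
\frac{e\cdot Se}{2c^2}\ge\int_0^r\rho\,J(E_\rho)\,d\rho\ge\frac{r^{2-2s}}{2\Lambda}.
\]
Thus $r^{2s-2}S$ lies in a fixed set of uniformly elliptic matrices, which we may assume contains $I$. By the Motzkin--Wasow lemma \cite[Lemma 17.13]{GT01}, there are fixed unit vectors $e_1,\dots,e_N$ such that every matrix in this set is a combination of the $e_i\otimes e_i$, with coefficients bounded above and below by positive constants. Applied to $I$, this gives a splitting as in Example \ref{ex:split}(iii). Applied to $r^{2s-2}S$, it gives (rB). \qed

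\end{document}
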